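# The Toda lattice and the Baker-Gammel-Wills (Padé) conjecture at hyper-order two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubinsky disproved the Baker-Gammel-Wills conjecture with a function that has a natural boundary on the unit circle. We show that the conjecture fails even for functions meromorphic in the whole plane and of hyper-order at most two. Given $\varepsilon>0$, we construct such a function $f$, analytic in the unit disc and satisfying $\log T(r,f)=O(r^2\log^8 r)$, for which every diagonal Padé approximant of large order has a pole in $|z|\le\varepsilon$. The function comes from a continued fraction whose coefficients are boundary values of a solution of the complex Toda lattice.

## 1. Introduction

Let $f$ be analytic at $0$. For each $n\ge0$ there are polynomials $P$ and $Q\not\equiv0$ of degree at most $n$ with
$$(fQ-P)(z)=O(z^{2n+1}).$$
The quotient $[n/n]=P/Q$ is uniquely determined, and is the $n$th diagonal Padé approximant to $f$.

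If $f$ is meromorphic in the plane, then $[n/n]\to f$ in capacity on compact sets, by the theorem of Nuttall [10] and Pommerenke [11]. Uniform convergence can be spoilt by spurious poles. Wallin [13] found an entire function whose diagonal sequence is unbounded at every $z\neq0$. One may still hope to restore convergence by discarding some of the indices.

**Baker-Gammel-Wills Conjecture** [1]. *If $f$ is meromorphic in the unit disc and analytic at $0$, then some subsequence of $\{[n/n]\}$ converges to $f$ locally uniformly in the disc, away from the poles of $f$.*

Lubinsky [8] disproved this with the Rogers-Ramanujan continued fraction, for a particular $q$ on the unit circle. In his example convergence fails in $|z|<0.46$, while Worpitzky's theorem guarantees it in $|z|<\frac14$. Buslaev [2] then gave an algebraic counterexample, analytic in the unit disc. Both functions have nonpolar singularities in the finite plane. In the other direction, the conjecture holds for entire functions whose coefficients decrease fast enough [7]. It is therefore natural to ask how slowly a counterexample defined in the whole plane can grow.

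Let $T(r,f)$ be the Nevanlinna characteristic. The *hyper-order* of $f$ is $\limsup_{r\to\infty}\log\log T(r,f)/\log r$. Our main result is:

**Theorem 1.1.** *Let $0<\varepsilon<1$. There is a function $f$, meromorphic in $\mathbb C$ and analytic in the unit disc, with*
$$\log T(r,f)=O(r^2\log^8r),\qquad r\to\infty,\tag{1.1}$$
*such that for all large $n$, $[n/n]$ has a pole in $|z|\le\varepsilon$. In particular, $f$ has hyper-order at most $2$, and no subsequence of $\{[n/n]\}$ converges uniformly in $|z|\le\varepsilon$.*

Thus the radius $0.46$ becomes an arbitrary $\varepsilon$, the poles in the disc and the natural boundary disappear, and the growth is controlled. It follows that the radius in [8, Problem 8.1(I)] cannot be independent of $f$, even under (1.1). The proof uses no numerical computation.

The example has its limits. It has infinite freedom to have poles outside the unit disc, and we do not claim that it is entire. It depends on $\varepsilon$, and we treat only the diagonal sequence.

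Section 2 states the underlying result on continued fractions and outlines its proof. Section 3 collects what we need about the Toda flow. Sections 4 and 5 supply an approximate solution and a linear estimate, which are combined in Section 6. Theorem 1.1 is deduced in Section 7, and Section 8 lists some open problems.

## 2. The continued fraction

We work in the variable $w=1/z$, with
$$F(w)=\frac{1\,|}{|\,w-b_0}-\frac{a_1^2\,|}{|\,w-b_1}-\frac{a_2^2\,|}{|\,w-b_2}-\cdots.\tag{2.1}$$
For constant coefficients, $F$ has branch points at $b\pm2a$. One might expect slowly varying coefficients to produce singularities near the points $b_n\pm2a_n$. They need not.

**Theorem 2.1.** *There is an absolute constant $c_0>0$ such that for each $\kappa>0$ there are complex numbers $a_n\ne0$ and $b_n$ with the following properties.*

(a) *$|a_n|\le1$, $|b_n|\le2$, and $|a_{n+1}-a_n|+|b_{n+1}-b_n|=O(n^{-1/16})$.*

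(b) *For large $n$, $|a_n|\ge1/\log n$ and $|a_n|+|b_n|\ge c_0$.*

(c) *$F$ continues meromorphically to $w\neq0$ and is analytic in $|w|>\kappa$. The function $F(1/z)$ satisfies (1.1).*

The proof has three main steps.

(I) The Toda flow acts on the tails of (2.1) by Möbius maps that are entire in $w$. This link with continued fractions is classical; see Moser [9]. So (c) will follow if the coefficients can be flowed to small ones. The Toda equations are elliptic when time moves in the direction $i/a_n$. Since $\arg a_n$ will wander, we give each site $n$ its own clock.

(II) We build an approximate solution by superposing oscillations on finer and finer scales. At the start $b=0$ and $|a|$ is of a small size $\delta$. Then $b$ performs a random walk, while the mean of $\log|a|$ is conserved. We steer $|a|$ so that it becomes large wherever $b$ stays small. This takes about $\delta^{-2}$ scales, and about $\log n$ are available near the site $n$. That is the source of the exponent $2$ in (1.1).

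(III) Ellipticity lets us correct the approximate solution to an exact one.

The steering in (II) was suggested by the construction of proper holomorphic discs by Forstnerič and Globevnik [4]. That complex oscillations of a potential can leave a spectrum unchanged is known from Gasymov [5] and Sarnak [12].

We write $\nabla^+g_n=g_{n+1}-g_n$ and $\nabla^-g_n=g_n-g_{n-1}$, and $\nabla$ for either. In Sections 3–6, $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise.

## 3. Preliminaries

A *state* is a triple $m=(\alpha,X,Y)$, where $\alpha\in\mathbb C$, and $wX$, $wY$ are bounded analytic functions in $|w|>10$, equal to $1$ at $\infty$. We measure distances with the norm $\max\{|\alpha|,\sup|wX|,\sup|wY|\}$. Let $b=b(m)$ and $b^-=b^-(m)$ be the coefficients of $w^{-2}$ in $X$ and $Y$. One should think of $X$ and $Y$ as the continued fractions to the right and left of a coefficient $\alpha=a_n^2$.

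The Toda flow is
$$\dot\alpha=\alpha(b-b^-),\qquad \dot X=-1+(w-b)X-\alpha X^2,\qquad \dot Y=1-(w-b^-)Y+\alpha Y^2.\tag{3.1}$$
The right side $\mathcal T(m)$ is a continuous polynomial vector field on the affine Banach space of states. So on any bounded set, its flow $\Phi_t$ exists and is analytic for small complex $t$. Moreover $\Phi_t-\mathrm{id}$ has Lipschitz constant $O(|t|)$, and
$$\|\Phi_tm-m\|\le C|t|\,\|\mathcal T(m)\|.\tag{3.2}$$
We say that $m'=(\alpha',X',Y')$ *succeeds* $m$ if $\alpha'\ne0$ and
$$X\,(w-b-\alpha'X')=1,\qquad Y'\,(w-b-\alpha Y)=1.\tag{3.3}$$
In that case $b^-(m')=b(m)$.

**Lemma 3.1.** *If $m'$ succeeds $m$, then $\dot b=\alpha'-\alpha$ at $m$, and $\Phi_tm'$ succeeds $\Phi_tm$.*

*Proof.* By (3.3), $X=w^{-1}+bw^{-2}+(b^2+\alpha')w^{-3}+\cdots$, so (3.1) gives $\dot b=\alpha'-\alpha$. Near $m$, (3.3) defines $m'$ as an analytic function of $m$. Put $S=\alpha'X'=w-b-1/X$. Differentiating along the flow of $m$ gives
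$$\dot S=-\alpha'+S(w-b-S),\qquad \frac{d}{dt}\frac1{Y'}=-\alpha'+\frac{\alpha Y}{Y'}.$$
These are the derivatives that (3.1) prescribes for $m'$. So (3.3) persists for small $t$, and then by analytic continuation. The flow keeps $\alpha'\neq0$. ∎

**Lemma 3.2.** *There is $\sigma_*>0$ with the following property. Let $0<|\alpha_n|\le1$, $|b_n|\le2$ and $|\sigma_n|\le\sigma_*$ for $n\in\mathbb Z$. Then there is a unique sequence of states $m_n=(\alpha_n,X_n,Y_n)$ with*
$$b(m_n)=b_n,\qquad |wX_n-1|\le\tfrac12,\qquad|wY_n-1|\le\tfrac12,$$
*such that $m_n':=\Phi_{-\sigma_n}m_{n+1}$ succeeds $m_n$. Each $m_n$ is continuous under termwise convergence of the data. The quantities*
$$E_{1,n}=b_{n-1}-b^-(m_n),\qquad E_{2,n}=\alpha_n'-\alpha_{n+1}$$
*satisfy*
$$|E_{1,n}|+|E_{2,n}|\le C(|\sigma_{n-1}|+|\sigma_n|)\sum_k2^{-|k|}\big(|\nabla^+\alpha_{n+k}|+|\nabla^+b_{n+k}|\big).\tag{3.4}$$

*Proof.* The conditions are the fixed point equations
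$$X_n=\frac1{w-b_n-\alpha_n'X_n'},\qquad Y_{n+1}=\frac1{w-b_n-\alpha_nY_n}+(Y_{n+1}-Y_n').$$
For small $\sigma_*$, the right sides map the stated ball of radius $\frac12$ into that of radius $\frac13$. They involve only neighbouring sites, and have Lipschitz constant at most $\frac18$. So they define a contraction in the supremum norm, and also with the weights $4^{-|k-n|}$ for any fixed $n$.

This gives existence, uniqueness and a stability estimate. If $\{\tilde m_k\}$ lies in the ball, and satisfies the equations and the conditions $\alpha=\alpha_k$ with errors $\epsilon_k$, then
$$\|m_n-\tilde m_n\|\le C\sup_k4^{-|k-n|}\epsilon_k.\tag{3.5}$$
Continuity follows from (3.5).

The state $(\alpha_n,X,X)$ with $X(w-b_n-\alpha_nX)=1$ succeeds itself and is a zero of $\mathcal T$. Taking every $\tilde m_k$ equal to it shows that $\|\mathcal T(m_n)\|$ is at most $C$ times the sum in (3.4). Since $b_{n-1}=b^-(m_{n-1}')$, (3.4) now follows from (3.2). ∎

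We now give the site $n$ a clock $t_n(s)$, $s\ge0$.

**Lemma 3.3.** *Let $\alpha_n(s)$, $b_n(s)$, $t_n(s)$ be $C^1$, with $\partial_st_n=O(1+|n|)$ locally uniformly in $s$. Suppose that Lemma 3.2 applies for each $s$ with $\sigma_n=\nabla^+t_n$, and that*
$$\partial_s\alpha_n=(\partial_st_n)\,\alpha_n(\nabla^-b_n+E_{1,n}),\qquad \partial_sb_n=(\partial_st_n)(\nabla^+\alpha_n+E_{2,n}).\tag{3.6}$$
*Then $\partial_sm_n=(\partial_st_n)\,\mathcal T(m_n)$.*

*Proof.* Fix $n$ and $s$. For small $h$ and $|k-n|\le|h|^{-1/2}$, put
$$\tilde m_k=\Phi_{t_k(s+h)-t_k(s)}m_k(s).$$
For other $k$, put $\tilde m_k=m_k(s+h)$. By Lemma 3.1, the states of the first kind satisfy the successor relations for $\sigma_k(s+h)$.

The right sides of (3.6) are the $\alpha$ and $b$ components of $(\partial_st_n)\mathcal T(m_n)$. So these components of $\tilde m_k$ differ from $\alpha_k(s+h)$, $b_k(s+h)$ by $o(h)$ for each $k$, and by $O(|h|(1+|k|))$ uniformly. Hence (3.5) gives $\|m_n(s+h)-\tilde m_n\|=o(h)$. ∎

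## 4. An approximate solution

Let $N$ be a large parameter. Until the end of Section 6, $o(1)$ denotes a quantity that tends to $0$ uniformly as $N\to\infty$. For $x\in\mathbb R$ and $s\ge0$ put
$$\rho=N+|x|+s,\qquad \ell=\log\rho,\qquad\lambda=\log\ell,\qquad d=1+s,$$
$$\vartheta=\min\{1,d\rho^{-1/4}\}^{1/4},\qquad \gamma=\vartheta\lambda^2\ell^{-2},\qquad \hat s=s\log^{K/2}(N+s).$$
The absolute constant $K\ge100$ is fixed in Lemma 4.2.

We write $\alpha=e^u$ and $a=e^{u/2}$, and let the clocks depend on the unknown $u$ at a greater height:
$$t(n,s)=i\int_s^{2s}\frac{d\tau}{a(n,\hat\tau)},\qquad \partial_st=\frac{i\mu}{a},\qquad \mu=a(n,s)\Big(\frac2{a(n,\widehat{2s})}-\frac1{a(n,\hat s)}\Big).\tag{4.1}$$
Put
$$P=\nabla^+u,\quad Q=\frac{i\nabla^-b}{a},\quad Z_1=\frac{iE_1}a,\quad Z_2=\frac{E_2}{a^2},\quad G=\mu(e^P-1+Z_2).$$
Then (3.6) becomes
$$u_s=\mu(Q+Z_1),\qquad b_s=iaG.\tag{4.2}$$
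Given the first of these, the equation $\nabla^-(b_s-iaG)=0$ is equivalent to
$$Q_s+\mathcal N=0,\qquad \mathcal N:=\nabla^-G+\tfrac12\mu(Q+Z_1)Q+(1-e^{-P_{n-1}/2})G_{n-1}.\tag{4.3}$$

We begin with a single oscillation. Angle brackets denote the mean over a period.

**Lemma 4.1.** *There is $\epsilon_0\in(0,1)$ such that for $\mathbf p=(\epsilon,g_1,g_2)\in\mathbb R\times\mathbb C\times\mathbb R$ with $|\mathbf p|\le\epsilon_0$, there are smooth functions $V(\xi,y;\mathbf p)$ and $W(\xi,y;\mathbf p)$, $y\ge0$, which are $2\pi$-periodic with mean zero in $\xi$, and satisfy*
$$V_y=iW_\xi,\qquad W_y=i(e^V)_\xi.\tag{4.4}$$
*At $y=0$ we have $\langle|W|^2\rangle\ge\epsilon^2/4$ and*
$$\operatorname{Re}V=2(\Psi-\langle\Psi\rangle),\qquad\Psi:=\log\big(1-\operatorname{Re}(g_1W)-g_2|W|^2\big).\tag{4.5}$$
*The functions $V,W$ and each of their derivatives in $(\xi,y)$ are $O(|\epsilon|e^{-y/2})$. Each derivative in $(\xi,y,\mathbf p)$ is $O(e^{-y/2})$.*

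*Proof.* Let subscripts $k$ denote Fourier coefficients. We use the algebra norms $\sum e^{|k|}|\phi_k|$ for functions of $\xi$, and $\sum e^{|k|}\sup_ye^{y/2}|V_k(y)|$ for functions of $(\xi,y)$. For small $\phi$ of mean zero, consider $V_0=0$ and, for $k\ne0$,
$$V_k(y)=\phi_ke^{-|k|y}-\frac{|k|}2\int_0^\infty\big(e^{-|k||y-y'|}-e^{-|k|(y+y')}\big)(e^V-1-V)_k(y')\,dy'.$$
The integral operator is bounded. So the contraction principle gives a solution, analytic in $\phi$, and it satisfies $V_{yy}+(e^V)_{\xi\xi}=0$.

Put $W_0=0$ and $W_k=-V_k'/k$. Then (4.4) holds, $W$ is analytic in $\phi$ in the same norm, and $W(\cdot,0)$ has linear part $\sum\operatorname{sgn}(k)\phi_ke^{ik\xi}$. Now solve
$$\phi=i\epsilon\sin\xi+2(\Psi-\langle\Psi\rangle)$$
by the real analytic implicit function theorem. The solution is $\phi=i\epsilon\sin\xi+O(|\epsilon||\mathbf p|)$. All the assertions follow, the $y$-derivatives being obtained from (4.4). ∎

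Let $L_j=(j!)^K$, and let $j_0$ be the least $j$ with $L_j\ge N$. The background is the harmonic function
$$u^*(x,s)=2\log\left|\frac{(\log\log\zeta)^4}{(\log\zeta)^{1/2}}\right|,\qquad\zeta=N+s-ix.$$

Fix $x\ge0$. From here to the end of Lemma 4.2, $\rho,\ell,\lambda$ are evaluated at $(x,0)$. Put
$$\delta=\tfrac12e^{u^*(x,0)/2}\asymp\ell^{-1/2}\lambda^4,\qquad\eta=\lambda^{-2},\qquad y_j=\frac{\log L_j}{\ell},\qquad c_*=\frac{\epsilon_0}{100}.$$
Call $j\ge j_0$ *active* if $\frac12\le y_j\le\frac45$. There are $O(\ell/\lambda)$ active indices, and for them $L_{j+1}/L_j$ and $L_j/L_{j-1}$ exceed $\ell^{K-1}$.

Choose smooth functions with values in $[0,1]$ as follows:

- $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$;
- $\chi_1=1$ on $[0.55,0.75]$, with support in $[0.52,0.78]$;
- $\chi_2$ is nonincreasing, equal to $1$ on $(-\infty,0.6]$ and to $0$ on $[0.7,\infty)$.

Put
$$c_j=\delta\,(c_*/\delta)^{\chi_2(y_j)},\qquad\Theta_j(B)=\delta+c_j(1-|B|^2).$$
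As $j$ decreases, $c_j$ increases from $\delta$ towards $c_*$. It changes only where $\chi_1(y_j)=1$, and
$$0\le c_j/c_{j+1}-1\le C\lambda^2/\ell\le\delta^2\eta^2/4.\tag{4.6}$$

We define $A_j$, $B_j$ and $e_j=\log(|A_j|/\Theta_j(B_j))$ by descending recursion on $j\ge j_0$. When $y_j>\frac45$, take $A_j=2\delta$ and $B_j=0$, so that $e_j=0$. Thereafter put
$$\epsilon_j=\eta\,\chi_1(y_j)\,\chi(e_{j+1})\,\chi\Big(1+\frac{4(|B_{j+1}|^2-1)}\delta\Big),$$
$$\mathbf p_j=\Big(\epsilon_j,\ \frac{2c_j\overline{B_{j+1}}A_{j+1}}{\Theta_j(B_{j+1})},\ \frac{c_j|A_{j+1}|^2}{\Theta_j(B_{j+1})}\Big),$$
$$\log A_j=\log A_{j+1}+\tfrac12V(x/L_j,0;\mathbf p_j),\qquad B_j=B_{j+1}+A_{j+1}W(x/L_j,0;\mathbf p_j).$$

**Lemma 4.2.** *For a suitable $K$ and large $N$, the recursion is well defined and the following hold.*

(a) *$|B_j|^2\le1+\delta/2$ and $0\le e_j\le3$. Hence $\delta/2\le|A_j|\le\frac12$.*

(b) *If $x\ge N^2$, then $|A_{j_0}|+|B_{j_0}|\ge c_*/2$.*

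(c) *For active $j$ and $k=1,2,3$,*
$$|\partial_x^k(\log A_{j+1},B_{j+1})|\le L_{j+1}^{-k},\qquad|\partial_x^k\mathbf p_j|\le\ell^{-20}L_j^{-k}.$$

*Proof.* (a) Assume (a) for the indices above $j$, and write $B=B_{j+1}$. Then $\Theta_j(B)\ge\delta/2$. Also $\Theta_j(B)/\Theta_{j+1}(B)=1+o(1)$ by (4.6). Hence $|\mathbf p_j|\le\epsilon_0$, so the step is defined.

If $\epsilon_j\ne0$, then $|B|^2\le1+\delta/4$, and
$$|B_j|^2-|B|^2\le C\eta|A_{j+1}|\le C\eta\big(\delta+(1-|B|^2)^+\big).$$
This gives the bound on $B_j$.

The parameters were chosen so that $\Psi=\log(\Theta_j(B_j)/\Theta_j(B))$. Therefore (4.5) gives
$$e_j=e_{j+1}-\log\frac{\Theta_j(B)}{\Theta_{j+1}(B)}-\langle\Psi\rangle.\tag{4.7}$$
Since $\langle W\rangle=0$ and $\log(1-v)\le-v$,
$$g_2\epsilon_j^2/4\le-\langle\Psi\rangle\le C\eta^2.$$
In particular $e_j-e_{j+1}=o(1)$. So $e_j\ge0$ is clear unless $e_{j+1}\le1$, $|B|<1$ and $c_j>c_{j+1}$. In that case $\epsilon_j=\eta$ and $|A_{j+1}|\ge\delta$. By (4.6),
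$$\log\frac{\Theta_j(B)}{\Theta_{j+1}(B)}\le\frac{c_j-c_{j+1}}{\Theta_{j+1}(B)}\le\Big(\frac{c_j}{c_{j+1}}-1\Big)\frac{c_j}{\Theta_j(B)}\le\frac{g_2\eta^2}4 .$$
So $e_j\ge e_{j+1}\ge0$ in that case too.

After a step with $\epsilon_j\ne0$ we have $e_j\le2+o(1)$. During a run of steps with $\epsilon_j=0$, $A$ and $B$ do not move, and $\Theta_j(B)$ either does not decrease or stays in $[\delta/2,\delta]$. Thus $e_j\le2+o(1)+\log2<3$.

(b) Here $c_{j_0}=c_*$, so $|A_{j_0}|\ge c_*(1-|B_{j_0}|^2)$.

(c) The first bound holds for the largest active $j$, since then $L_{j+1}\le\rho$. Regard $\mathbf p_j$ as a function of $\log A_{j+1}$, $B_{j+1}$ and $\ell$. By (a), its derivatives of order at most $3$ are bounded by $\ell^{C_1}$, with $C_1$ independent of $K$. We take $K=C_1+100$. Then the first bound implies the second, by the chain rule. The two together imply the first bound for the next index, because $V$ and $W$ are $O(\eta)$. ∎

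Put $v_j(x,s)=V(x/L_j,s/L_j;\mathbf p_j(x))$ for active $j$, and $v_j=0$ otherwise, including when $x<0$. These functions are smooth. Our approximate solution is
$$u^0=u^*+\sum_{j\ge j_0}v_j.$$
Let $a^0,\mu^0,P^0$ correspond to $u^0$, and put $Q^0=u^0_s/\mu^0$. Form $G^0$ and $\mathcal N^0$ from these, with $Z_1=Z_2=0$.

**Lemma 4.3.** *On $\mathbb Z\times[0,\infty)$ we have $2\ell^{-1/2}\le|a^0|\le\frac23$, and*
$$|\mu^0-1|+d|\nabla\mu^0|+d|\mu^0_s|\le C\lambda^{-2},\tag{4.8}$$
$$|P^0|+|Q^0|+d|\nabla P^0|+d|\nabla Q^0|\le C\lambda^{-2}\vartheta/d,\tag{4.9}$$
$$|Q^0_s+\mathcal N^0|\le C\lambda^{-1}\gamma/d^2.\tag{4.10}$$

*Proof.* Partial derivatives of order $k=1,2,3$ satisfy
$$|\partial^ku^*|\le C\ell^{-1}\rho^{-k},\qquad|\partial^kv_j|\le C\eta L_j^{-k}e^{-s/2L_j},\tag{4.11}$$
and the second bound also holds for $k=0$.

Call a point *high* if $s\ge\rho^{0.85}$. There $\sum v_j$ and its derivatives are $O(\rho^{-10})$. At other points, $\rho,\ell,\lambda$ are comparable with their values at $s=0$. At such points with $x\ge0$ we have $u^0=2\log A_j+O(\lambda^{-2})$, where $j\ge j_0$ is least with $L_j\ge s$. The bounds on $a^0$ follow.

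Summing (4.11) gives
$$d^k|\partial^ku^0|\le C\lambda^{-2}\min\{1,d\rho^{-1/2}\}.\tag{4.12}$$
At most one active $L_j$ lies between $s$ and $\widehat{2s}$. So $u^0$ varies by $O(\lambda^{-2})$ between these heights. Together with (4.12), this gives (4.8) and (4.9). For (4.10) there are three cases.

*Case 1: the point is high.* Then $\mu^0=1+O(\lambda/\ell)$, and the first derivatives of $u^0$ and $\mu^0$ are $O(1/\ell d)$. Hence
$$Q^0_s+\mathcal N^0=u^*_{ss}+u^*_{xx}+O(\lambda\ell^{-2}d^{-2}),$$
and $u^*$ is harmonic.

*Case 2: the point is not high, and no active $L_j$ lies in $[d\ell^{-10},d\ell^{10}]$.* By (4.11) and (4.12), $d^k|\partial^ku^0|\le C\ell^{-10}\vartheta$. Every term of $Q_s^0+\mathcal N^0$ is then $O(\ell^{-10}\vartheta d^{-2})$.

*Case 3: an active $L_j$ lies in that interval.* Then $\vartheta=1$, and $\hat s$ and $\widehat{2s}$ lie between $\ell^{30}L_j$ and $\ell^{-30}L_{j+1}$. Consequently
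$$u^0=2\log A_{j+1}+v_j+O(\ell^{-10}),\qquad\mu^0=e^{v_j/2}+O(\ell^{-10}).\tag{4.13}$$
The derivatives of $u^0-v_j$ of order $k\le2$ are $O(\ell^{-10}d^{-k})$, and the first derivatives of $\mu^0-e^{v_j/2}$ are $O(\ell^{-10}d^{-1})$. By Lemma 4.2(c) and (4.11), we may freeze $\mathbf p_j$ and replace differences by derivatives, with errors of the same size. Thus
$$Q^0_s+\mathcal N^0=L_j^{-2}e^{-V/2}\big(V_{yy}+(e^V)_{\xi\xi}\big)+O(\ell^{-10}d^{-2}).$$
The main term vanishes by (4.4). ∎

## 5. A linear estimate

On $\mathbb Z\times[0,\infty)$ consider
$$\mathcal L(p,q)=\big(p_s-\nabla^+(\mu^0q),\ q_s+\nabla^-(\mu^0p)\big).$$
We impose no boundary condition at $s=0$.

**Lemma 5.1.** *Let $N$ be large. Let $g,h$ be continuous and $\mathbb C^2$-valued, with*
$$|g|\le\gamma/d^2,\qquad|h|\le\gamma/(\ell d).$$
*Then $\mathcal L(p,q)=g+\nabla^+h$ has a $C^1$ solution with $|p|+|q|\le C\gamma/d$. This solution depends linearly on $(g,h)$, and continuously under pointwise convergence within the stated bounds.*

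*Proof.* First let $\mu$ be a constant with $|\mu-1|\le\frac12$. Put $\omega=2\sin(\theta/2)$ and
$$\Gamma_\mu(n,y)=\frac1{4\pi}\int_0^{2\pi}e^{in\theta-\mu\omega|y|}\begin{pmatrix}\operatorname{sgn}y&-ie^{i\theta/2}\\ ie^{-i\theta/2}&\operatorname{sgn}y\end{pmatrix}d\theta.$$
For $y\ne0$ this solves the homogeneous system with coefficient $\mu$, and at $y=0$ it jumps by $\delta_{n0}I$. We claim that
$$|\nabla^k\Gamma_\mu(n,y)|\le C(1+|n|+|y|)^{-1-k},\qquad0\le k\le4.\tag{5.1}$$
Indeed, $\nabla^k$ multiplies the integrand by $\omega^k$ times a smooth function. This gives the bound $C(1+|y|)^{-1-k}$. The amplitude vanishes to order $k$ at both ends, its $k$th derivative is bounded, and its next derivative is bounded in $L^1$, uniformly in $y$. So $k+1$ integrations by parts give the bound $C|n|^{-1-k}$.

For points $\mathbf x=(n,s)$ and $\mathbf x'=(n',s')$, let primes denote values at $\mathbf x'$. Put
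$$R=1+|\mathbf x-\mathbf x'|,\qquad D=R+d+d',\qquad y=s-s'.$$
With $\Gamma=\Gamma_{\mu^0(\mathbf x')}$, define
$$\mathcal K(\mathbf x,\mathbf x')=\Gamma(n-n',y)-2\Gamma(n-n',y+2d')+\Gamma(n-n',y+4d').$$
The last two terms have no jump in $s\ge0$. We have
$$|\nabla^k\mathcal K|\le CR^{-1-k}(d'/D)^2,\qquad0\le k\le2.\tag{5.2}$$
For $R\le20d'$ this follows directly from (5.1). For $R>20d'$, bound the second difference by $Cd'^2\sup|\partial_y^2\nabla^k\Gamma|$. The system converts $\partial_y^2$ into $\nabla^2$, and shows that the derivatives involved have no jump when $|n-n'|>4$. So (5.1) applies again.

Since $d'/d\le D/d$ and $\rho/\rho'\le CD/d'$,
$$\gamma'\le C\gamma\,(D^2/dd')^{1/4}.$$
Let $\int$ denote summation over $n'$ and integration over $s'$. On $\{R\le d/2\}$, primed and unprimed weights are comparable, and
$$\int R^{-1}\le Cd,\qquad\int R^{-2}\le C\ell.$$
On $\{R>d/2\}$ we have $D\asymp R$, and summing over dyadic shells gives
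$$\int R^{-3}(R^2/dd')^{1/4}\le C/d.$$
Therefore
$$\int\big(R^{-1}|g|+R^{-2}|h|\big)(d'/D)^2\le C\gamma/d.\tag{5.3}$$

Put $\mathcal P(g,h)=\int\mathcal Kg+\int(\nabla^+\mathcal K)h$. Then $|\mathcal P(g,h)|\le C\gamma/d$, and
$$\mathcal L\mathcal P(g,h)=g+\nabla^+h+\mathcal R(g,h).$$
The kernels of $\mathcal R$ are first differences in $n$ of $(\mu^0(\mathbf x)-\mu^0(\mathbf x'))\nabla^k\mathcal K$, for $k=0,1$. By (4.8), $|\mu^0(\mathbf x)-\mu^0(\mathbf x')|\le o(1)R/d$. So these kernels are bounded by $o(1)/d$ times the right side of (5.2). By (5.3), $|\mathcal R(g,h)|\le o(1)\gamma/d^2$.

The remainder is thus of the same type as $g$, with small norm, and a Neumann series removes it. The continuity assertions follow by dominated convergence. ∎

## 6. Proof of Theorem 2.1

**Lemma 6.1.** *For large $N$, the system (4.1), (4.2) has a $C^1$ solution on $\mathbb Z\times[0,\infty)$ with*
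$$\ell^{-1/2}\le|a|\le1,\quad|b|<2,\quad|\nabla^+t|\le\ell^{-10},\quad|P|+|Q|\le C\lambda^{-2}\vartheta/d.\tag{6.1}$$
*For $n\geq 0$,*
$$a(n,0)=A_{j_0}(n)+o(1),\qquad b(n,0)=B_{j_0}(n)+o(1).\tag{6.2}$$
*At high points, and at sites where no index is active,*
$$|a|+|b|\le C\ell^{-1/2}\lambda^4.\tag{6.3}$$

*Proof.* **Step 1: the unknowns.** Let $\mathcal C$ be the set of triples of continuous functions $(r(n,s),q(n,s),\beta(s))$ with $|\beta|\le2$, $|\nabla^+r|\le\gamma/d$, $|q|\le\gamma/d$, and
$$|r(n,s)-r(n,s')|\le\int_s^{s'}\frac\gamma d\quad(s<s'),\qquad|r(n,s)|\le\int_s^\infty\frac\gamma d.$$
This set is convex, and closed under locally uniform convergence. Note that
$$\int_s^\infty\gamma/d\le C\lambda^2/\ell.\tag{6.4}$$

Given such a triple, put $u=u^0+r$, $p=\nabla^+r$ and $Q=Q^0+q$. Define $b$ by $b(0,s)=\beta(s)$ and $\nabla^-b=-iaQ$. Define $t$ and $\mu$ by (4.1). The bounds on $a,P,Q$ in (6.1) hold by Lemma 4.3 and (6.4). Next,
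$$|\nabla^+t|\le Cs\,\ell^{1/2}\sup_{s\le\tau\le2s}|P(n,\hat\tau)|\le\ell^{-10}.$$
For the last inequality, use $\hat\tau\ge s\ell^{K/2}/C$ when $d\ge\rho^{1/8}$, and $\vartheta(n,\hat\tau)\le\rho^{-1/40}$ otherwise.

We do not yet know that $|b|\le2$. So we define $E_1,E_2$ by Lemma 3.2 with $b$ replaced by its nearest point in that disc. This does not increase $|\nabla b|$, and (3.4) gives
$$|Z_1|+|Z_2|\le\ell^{-6}\gamma/d.\tag{6.5}$$
Finally, $r$ varies by $O(\lambda^3\ell^{-2})$ between the heights $s$ and $\widehat{2s}$. So $\nu=\mu-\mu^0$ satisfies
$$|\nu|+d|\nabla\nu|\le C\lambda^3\ell^{-2}.\tag{6.6}$$

**Step 2: the fixed point.** The first equation of (4.2), and (4.3), read
$$r_s=\mu^0q+H,\qquad q_s+\nabla^-(\mu^0p)=J,$$
where
$$H=\nu Q^0+(\nu q+\mu Z_1),\qquad J=-(Q_s^0+\mathcal N^0)-\big(\mathcal N-\mathcal N^0-\nabla^-(\mu^0p)\big).$$
We claim that $(\nabla^+H,J)=g+\nabla^+h$, with
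$$|g|\le C\lambda^{-1}\gamma/d^2,\qquad|h|\le C\lambda^3\ell^{-2}\gamma/d.\tag{6.7}$$
To see this, write
$$G-G^0-\mu^0p=\nu(e^{P^0}-1)+\mu(e^P-e^{P^0}-p)+(\nu p+\mu Z_2).$$
We put $\nu q+\mu Z_1$ and a shift of $-(\nu p+\mu Z_2)$ into $h$. They satisfy (6.7) by (6.5) and (6.6). The remaining terms go into $g$.

- The differences of $\nu Q^0$ and $\nu(e^{P^0}-1)$ are $O(\lambda\ell^{-2}\vartheta/d^2)=O(\lambda^{-1}\gamma/d^2)$, by (4.9) and (6.6).
- The term $\mu(e^P-e^{P^0}-p)$ is $O(\lambda^{-2}\gamma/d^2)$, and so is its difference.
- The last two terms of $\mathcal N$ are each a product of two factors of size $O(\lambda^{-2}/d)$. Each factor differs from its value for $u^0$ by $O(\gamma/d)$. So they contribute $O(\lambda^{-2}\gamma/d^2)$.
- The residual $Q^0_s+\mathcal N^0$ is covered by (4.10).

This proves the claim. Lemma 5.1 now gives $(\tilde p,\tilde q)$ with
$$\mathcal L(\tilde p,\tilde q)=(\nabla^+H,J),\qquad|\tilde p|+|\tilde q|\le o(1)\gamma/d.$$
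Put
$$\tilde r=-\int_s^\infty(\mu^0\tilde q+H),\qquad\tilde\beta(s)=-i\int_s^\infty(aG)(0,\cdot).$$
Then $\nabla^+\tilde r=\tilde p$, since both sides have the same $s$-derivative and vanish at $s=\infty$. Also $|H|\le o(1)\gamma/d$. No index is active near $n=0$. So there $|a|\le C\ell^{-1/2}\lambda^4$ and $|G|\le C/(\rho\ell)+C\gamma/d$, whence $\tilde\beta=o(1)$.

Thus $(r,q,\beta)\mapsto(\tilde r,\tilde q,\tilde\beta)$ maps $\mathcal C$ into itself. The images have locally uniformly bounded $s$-derivatives, so they form a relatively compact set. The map is continuous, by Lemmas 3.2 and 5.1 and dominated convergence. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point, the first equation of (4.2) holds, as does (4.3). The second equation of (4.2) holds at $n=0$, and hence for all $n$ by (4.3).

**Step 3: the size of $b$.** Since $b(n,s)\to0$ as $s\to\infty$,
$$b=-i\int_s^\infty aG,\qquad G=\mu(e^{P^0}-1)+O(\gamma/d).$$
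The error term contributes $O(\lambda^2/\ell)$, by (6.4). The part of $P^0$ coming from $u^*$ contributes $O(\int_s^\infty|a|/\rho\ell)=O(\ell^{-1/2}\lambda^4)$. This proves (6.3).

Now let $j$ be active at a point that is not high. Outside the heights $[\ell^{-10}L_j,\ell^{10}L_j]$, the integral of $|\partial_xv_j|$ is $O(\ell^{-10})$. Within those heights, (4.13), (6.4) and (6.6) give
$$a\mu=A_{j+1}e^{v_j}\big(1+O(\lambda^2/\ell)\big).$$
Also $\int|\partial_xv_j|\,ds=O(\lambda^{-2})$. So by (4.4), $v_j$ contributes
$$-iA_{j+1}\int_{s/L_j}^\infty(e^V)_\xi\,dy+O(1/\ell)=A_{j+1}W(n/L_j,s/L_j;\mathbf p_j)+O(1/\ell).$$
There are $O(\ell/\lambda)$ active indices. Therefore
$$b(n,s)=\sum_jA_{j+1}W(n/L_j,s/L_j;\mathbf p_j)+O(1/\lambda).$$
The sum is $B_j+O(\lambda^{-2})$, where $j\ge j_0$ is least with $L_j\ge s$. Hence $|b|<2$, and the truncation in Step 1 has no effect. Taking $s=0$ and using (6.4) gives (6.2). ∎

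*Proof of Theorem 2.1.* Put $a_n=a(n,0)$ and $b_n=b(n,0)$. Then (a) and (b) follow from (6.1), (6.2) and Lemma 4.2(b), with $c_0=c_*/4$.

Let $m_n(s)$ be the states of Lemma 3.2. Since $t(n,0)=0$, the component $X$ of $m_0(0)$ is the fraction (2.1). To continue it, we follow the path
$$s_n=(N+n)^{0.9}-N^{0.9},\qquad n\ge0.$$
Each point $(n,s_n)$ is high or has no active index. So by (6.3), $|a|+|b|\le C\delta_n$ there, where
$$\delta_n=(\log(N+n))^{-1/2}(\log\log(N+n))^4$$
decreases to $0$.

Let $X_n^*$ be the component $X$ of $m_n(s_n)$. By Lemma 3.3, $\Phi_{-\tau_n}m_{n+1}(s_{n+1})$ succeeds $m_n(s_n)$, where
$$\tau_n=t(n+1,s_{n+1})-t(n,s_n)=O\big(\ell^{-10}+\ell^{1/2}(N+n)^{-0.1}\big)=o(1).$$
During this short flow, $b$ and $b^-$ stay bounded, and so $|\alpha|\le C\delta_n^2$. The equation for $X$ in (3.1) is the equation for $y_1/y_2$, where
$$\dot y_1=(w-b)y_1-y_2,\qquad\dot y_2=\alpha y_1.$$
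Combining this with (3.3), we get $X_n^*=M_n(w)\cdot X_{n+1}^*$. Here the matrix $M_n$ acts as a Möbius map and is entire in $w$. For $|w|\le20$ it satisfies $\|M_n\|\le C$ and $\|M_n^{-1}\|\le C\log(N+n)$.

Let $C_2$ be a large absolute constant, let $C_2\delta_n\le|w|\le20$, and let $k\ge n$. While $|wX|\le3$, the derivative of $wX$ along the flow is bounded. So the short flow at step $k$ takes $\{|wX|\le2\}$ into $\{|wX|\le3\}$. The relation (3.3) then takes this set into $\{|wX|\le\frac32\}$.

By the Schwarz–Pick lemma, $M_n\cdots M_k\cdot0$ converges uniformly on the annulus as $k\to\infty$. The limit does not depend on the starting values in $\{|wX|\le\frac32\}$, so it equals $X_n^*$ for $|w|>10$. Thus $X_n^*$ continues analytically to $|w|>C_2\delta_n$, with $|wX_n^*|\le\frac32$.

Taking $n=0$ and $N$ large shows that $F$ is analytic in $|w|>\kappa$. We now fix $N$, and allow constants to depend on it. In the annulus $C_2\delta_n<|w|<20$ we have $F=y_1/y_2$, where
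$$\binom{y_1}{y_2}=M_0\cdots M_{n-1}\binom{X_n^*}{1}.$$
So $F$ is meromorphic in $w\ne0$.

The function $\psi=\log(|y_1|^2+|y_2|^2)$ is subharmonic in this annulus, with $|\psi|=O(n^2)$. Its Laplacian is a constant multiple of the spherical area density of $F$. Its circular means are convex in $\log|w|$. Hence the spherical area covered by $F$ over $2C_2\delta_n\le|w|\le10$ is $O(n^2)$.

The Ahlfors–Shimizu form of the characteristic [6, Chapter 1] now gives
$$T(r,F(1/z))=O(n^2\log r),\qquad 2\le r\le(2C_2\delta_n)^{-1}.$$
Given a large $r$, the condition on $r$ holds for some $n$ with $\log n=O(r^2\log^8r)$. This proves (c). ∎

## 7. Proof of Theorem 1.1

It remains to produce spurious poles for *every* large $n$. We do this after a generic modification of $F$.

Let $F$ be as in Theorem 2.1, and write $F(w)=\sum_k\mathcal M[x^k]w^{-k-1}$ for a linear functional $\mathcal M$. The denominators of (2.1) satisfy
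$$Q_{n+1}=(w-b_n)Q_n-a_n^2Q_{n-1}.$$
They are the monic orthogonal polynomials for $\mathcal M$, and $\mathcal M[x^nQ_n]=a_1^2\cdots a_n^2\ne0$.

Put $R_n=Q_{n+1}/Q_n=w-b_n-a_n^2/R_{n-1}$, and
$$\Delta=(w-b_n)^2-4a_n^2,\qquad\xi_\pm=\tfrac12\big(w-b_n\pm\sqrt\Delta\big),$$
with $\sqrt\Delta\sim w$ at $\infty$. For $|w|\ge10$, the recursion for $R_n$ is a contraction of $\{|R-w|\le3\}$, with fixed point $\xi_+$. So by Theorem 2.1(a),
$$|R_n-w|\le3,\qquad R_n-\xi_+=O(n^{-1/16}),\qquad|w|\ge10.\tag{7.1}$$

For $|\zeta-100|<1$, let
$$F_\zeta(w)=(w-\zeta)F(w)-1.$$
This corresponds to the functional $\mathcal M[(x-\zeta)\,\cdot\,]$. By Christoffel's formula [3, Chapter I], its monic orthogonal polynomials are
$$Q_n^\zeta(w)=\frac{Q_{n+1}(w)-R_n(\zeta)Q_n(w)}{w-\zeta}.$$
Their norms $-R_n(\zeta)\mathcal M[x^nQ_n]$ are nonzero. Hence $Q_n^\zeta$ is the denominator, in lowest terms, of the $n$th diagonal Padé approximant to $F_\zeta$ at $\infty$.

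**Lemma 7.1.** *There is an absolute constant $r_0>0$ such that for large $n$, the set*
$$S_n=\{\zeta:|\zeta-100|<1,\ \text{all zeros of }Q_n^\zeta\text{ lie in }|w|<r_0\}$$
*has diameter at most $1/n$.*

*Proof.* Suppose that $\zeta_1,\zeta_2\in S_n$ and $|\zeta_1-\zeta_2|>1/n$. Put $v_i=R_n(\zeta_i)$. By (7.1) and Cauchy's estimate, $96\le|v_i|\le104$ and $|v_1-v_2|\ge1/(2n)$. The function
$$H=\frac{R_n'}{(R_n-v_1)(R_n-v_2)}=\frac1{v_1-v_2}\,\frac d{dw}\log\frac{(w-\zeta_1)Q_n^{\zeta_1}}{(w-\zeta_2)Q_n^{\zeta_2}}$$
is therefore analytic and $O(n^2)$ in $2r_0\le|w|\le20$.

Let $\varphi(x)=x/((x-v_1)(x-v_2))$, and
$$\Xi=\big(\sqrt\Delta\,H-\varphi(\xi_+)\big)\big(\sqrt\Delta\,H+\varphi(\xi_-)\big).$$
This is unchanged when $\sqrt\Delta$ changes sign. Since $|\xi_\pm|\le23$ in the annulus, $\Xi$ is analytic and $O(n^4)$ there. Since $\xi_+'=\xi_+/\sqrt\Delta$, (7.1) shows that $\Xi=O(n^{-1/16})$ on $|w|=20$.

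Let $w_*$ be the one of $b_n\pm2a_n$ with the larger modulus. By Theorem 2.1, $c_0/2\le|w_*|\le4$. Choose $r_0$ so small that
$$\frac{\log(40/c_0)}{\log(10/r_0)}\le\frac1{200}.$$
Hadamard's three circles theorem then gives $\Xi(w_*)=O(n^{-1/25})$. But $\Delta(w_*)=0$, so
$$|\Xi(w_*)|=|\varphi(\pm a_n)|^2\ge105^{-4}|a_n|^2\ge105^{-4}(\log n)^{-2}.$$
This is a contradiction for large $n$. ∎

*Proof of Theorem 1.1.* Apply Theorem 2.1 with $\kappa=\varepsilon r_0$. By Lemma 7.1, the areas of the sets $S_n$ have a finite sum. So there is a $\zeta$ that lies in only finitely many of them. Put
$$f(z)=F_\zeta(\kappa/z).$$
By Theorem 2.1(c), $f$ is meromorphic in $\mathbb C$, is analytic in the unit disc, and satisfies (1.1). For all large $n$, $Q_n^\zeta$ has a zero $w_n$ with $|w_n|\ge r_0$. Then $[n/n]$ has a pole at $\kappa/w_n$, and $|\kappa/w_n|\le\varepsilon$. ∎

## 8. Conclusions

By Theorem 1.1, no assumption of the form "hyper-order at most $\sigma$", with $\sigma\ge2$, can rescue the Baker-Gammel-Wills conjecture for functions meromorphic in the plane. The count of scales in Section 2 suggests that $2$ is the critical exponent, but no converse is proved here. We close with three questions that the construction leaves open.

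The logarithm in (1.1) arises because our scales are separated by powers of $\log n$, and our oscillations have amplitude $(\log\log n)^{-2}$.

**Problem 8.1.** *Is there a counterexample with $\log T(r,f)=O(r^2)$?*

We solved the lattice equations on all of $\mathbb Z$, and so could not exclude poles of $F$ near $w=0$. To exclude them one would impose $a_0=0$ for all times. The system then degenerates at the left end, and Lemma 5.1 no longer applies.

**Problem 8.2.** *Can the function in Theorem 1.1 be taken entire, with the same growth?*

Finally, Lemma 3.2 needs bounded coefficients. For that reason the approximants in our example do converge in some small disc about $0$.

**Problem 8.3.** *Is there a function of hyper-order $2$ for which $[n/n]$ has a pole $z_n$ for every large $n$, with $z_n\to0$?*
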